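# Screening in Persuasion with Non-Linear Preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sender wants a privately informed receiver to accept a proposal. She can send one public signal or screen him with a menu of signals. We determine when screening pays in the non-linear model of Kolotilin, Corrao, and Wolitzky. Under their conditions for strictly single-dipped or single-peaked disclosure, a public signal is optimal for every prior if and only if an explicit function of the utilities is quasi-concave. Their condition for negative assortative disclosure implies this property, but optimality of full disclosure among signals does not. For any such utilities, some distribution of types violates it. In the single-dipped case, screening at most doubles the sender's payoff, and this bound is sharp. Without curvature conditions, the gain is unbounded.

*JEL Classification:* D82, D83

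## 1. Introduction

Most of the theory of Bayesian persuasion (Rayo and Segal 2010; Kamenica and Gentzkow 2011) concerns a sender who picks a single signal. When the receiver has private information, this is a restriction: the sender could ask for his type and tailor the signal to his report. For a receiver with two actions, the restriction is known to be harmless in two leading settings. In Kolotilin, Mylovanov, Zapechelnyuk, and Li (2017), utilities are linear in the state. In Guo and Shmaya (2019), all types agree on which states are good.

Kolotilin, Corrao, and Wolitzky (2022, henceforth KCW; see also 2025) study optimal signals for non-linear utilities. In their conclusion, they ask when a public signal remains optimal among all mechanisms, and how the answer relates to their conditions for full and negative assortative disclosure. This paper answers that question for the utilities covered by their sufficient conditions for strictly single-dipped or single-peaked disclosure. There are three sets of results.

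First, we identify the source of the gain from screening. Duality assigns a shadow value to using a given state to induce a given action. A signal uses each state where this value is highest. A menu can use the same state several times, once for each rise in its shadow value. Screening therefore pays whenever some state's shadow value fails to be quasi-concave in the action. This holds without any curvature condition.

Second, and mainly, we give a necessary and sufficient condition on primitives for a public signal to be optimal at every prior. The condition concerns the value of adding a small amount of one state to another state that would otherwise be disclosed. This value must be quasi-concave in the partner state, over higher partners in the single-dipped case and over lower partners in the single-peaked case. It follows that KCW's condition for negative assortative disclosure makes that policy optimal among all mechanisms. In contrast, full disclosure can be the best signal for every prior and still be beaten by a menu. Moreover, any strict curvature makes screening valuable for some prior and some distribution of types.

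Third, we describe screening when it does pay. In the single-dipped case, and in the single-peaked case under a further condition that a linear receiver satisfies, a public signal earns at least half as much as any mechanism. The factor two cannot be improved, and without curvature no constant factor suffices. In the two leading special cases, we also show that an optimal mechanism gives each type an interval test.

Our analysis uses the duality theory of Kolotilin (2018) and KCW. Interval tests are due to Guo and Shmaya (2019), whose common-threshold model is not a special case of ours. Candogan and Strack (2023) obtain unbounded gains from screening with linear utilities and many actions. Here there are two actions, and the gain comes from non-linearity. One step of our proof simplifies a mechanism while preserving the incentive constraints in one direction only, and then shows that these constraints suffice. This strategy appears in Yang's (2021) work on multidimensional screening.

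## 2. Environment

### 2.1. Model

The state $\theta\in[0,1]$ has prior $\phi$. The receiver privately observes a type $t\in[0,1]$ and accepts or rejects a proposal. Rejection gives both players zero. Let $u(t,\theta)$ and $v(t,\theta)$ be the receiver's and sender's utilities from acceptance, each multiplied by the density of $t$ given $\theta$. The type may thus be correlated with the state.

Subscripts $a$ and $\theta$ denote partial derivatives in the first and second arguments. A superscript fixes the first argument, as in $u^t=u(t,\cdot)$. We write $\langle f,\mu\rangle=\int f\,d\mu$. "Increasing" and "decreasing" are meant weakly. Three assumptions are maintained throughout.

**Assumption 1.** $u$ and $v$ are three times continuously differentiable.

**Assumption 2.** $u_a<0$, $u_\theta>0$, and $u(a,a)=0$ for all $a$.

**Assumption 3.** $v>0$.

Apart from the extra smoothness, these are KCW's assumptions after two normalizations. Their aggregate quasi-concavity is equivalent to $u_a<0$ after rescaling each type's utility (their Lemma 4). Their interiority condition gives $u(a,a)=0$ after relabeling states.

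At a posterior $\mu$, the types who accept are those below the cutoff $a$ that solves $\langle u^a,\mu\rangle=0$. We call $a$ the *action* induced by $\mu$. It gives the sender $V(a,\theta)=\int_0^a v(t,\theta)\,dt$. A public signal generates an *outcome* $\pi$, that is, a distribution of $(a,\theta)$ with $\theta$-marginal $\phi$ and $\mathbb E_\pi[u(a,\theta)\mid a]=0$. Let $S(\phi)$ be the maximum of $\int V\,d\pi$ over outcomes.

A mechanism elicits the type and recommends a decision. We describe it by a measurable family of measures $0\le x^t\le\phi$, where $x^t$ is the joint distribution of the state and a recommendation to accept after report $t$. Incentive compatibility requires

$$W(t):=\langle u^t,x^t\rangle\ \ge\ \max\{\langle u^t,x^s\rangle,\ \langle u^t,\phi\rangle,\ 0\}\qquad\text{for all }s,t. \tag{1}$$

Type $t$ could also report $s$ and reverse the recommendation. Since $u_a<0$, this is dominated by always accepting if $t\le s$, and by always rejecting if $t\ge s$. A *mechanism* is a family satisfying (1). Let $M(\phi)$ be the supremum of $\int_0^1\langle v^t,x^t\rangle\,dt$ over mechanisms.

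Each outcome defines the mechanism $y^t=\pi([t,1]\times\cdot)$, so $M\ge S$. Screening is *worthless* at $\phi$ if $M(\phi)=S(\phi)$, and *valuable* otherwise.

### 2.2. Curvature and Special Cases

KCW's Theorem 4 uses the following two conditions.

**(SD)** $u_{a\theta}(a,\theta)/u_\theta(a,\theta)$ and $v_\theta(b,\theta)/u_\theta(a,\theta)$ are increasing in $\theta$, for all $a$ and all $b\ge a$.

**(SP)** The same ratios are decreasing in $\theta$, for all $a$ and all $b\le a$.

A condition is *strict* if one of the two ratios is always strictly monotone. Under strict (SD), optimal signals are single-dipped: pools of more extreme states induce higher actions. Under strict (SP), they are single-peaked.

In the *linear receiver case*, $u=\theta-t$, and (SD) and (SP) say that $v$ is convex and concave in $\theta$, respectively. Its *separable subcase* has $v=g(t)w(\theta)$, where $g$ is the density of types (Rayo and Segal 2010). In the *state-independent sender case*, $v=g(t)$, and the two conditions say that $u_\theta$ is log-supermodular and log-submodular.

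Our results are stated in terms of

$$q^\star(a)=-\frac{v(a,a)}{u_a(a,a)},\qquad H(a,\theta)=V(a,\theta)+q^\star(a)u(a,\theta),\qquad D(a)=H_{a\theta}(a,a).$$

The number $H(a,\theta)$ is the sender's marginal value from adding state $\theta$ to a message that discloses state $a$. The first term is her direct payoff. The second is the value of the resulting change in the action. Note that $H_a(a,a)=0$. In the linear receiver case, $D(a)=v_a(a,a)+2v_\theta(a,a)$.

## 3. Duality and the Gain from Screening

We use the following result, which is contained in Lemma 1 and Theorem 1 of KCW.

**Lemma 1 (KCW).** *For each prior $\phi$, there are a continuous function $p$ on $\operatorname{supp}\phi$ and a bounded function $q$ on $[0,1]$ such that*

$$L(a,\theta):=V(a,\theta)+q(a)u(a,\theta)\le p(\theta)\qquad\text{on }[0,1]\times\operatorname{supp}\phi .$$

*The set $\Gamma$ where equality holds is compact and contains the support of every optimal outcome. If the section $\Gamma_a$ is nonempty, its minimum $l_a$ and maximum $r_a$ satisfy $l_a\le a\le r_a$. If $a\in\Gamma_a$, then $q(a)=q^\star(a)$. If $l_a<a<r_a$, then $q$ is differentiable at $a$ and*

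$$v^a+q(a)u_a^a+q'(a)u^a=0\quad\text{on }\Gamma_a. \tag{2}$$

Fix an optimal outcome $\pi$, and let $K$ be the support of its distribution of actions.

**Theorem 1.**

1. *If screening is worthless at $\phi$, then $L(\cdot,\theta)$ is quasi-concave on $K$ for every $\theta\in\operatorname{supp}\phi$.*
2. *Conversely, this quasi-concavity implies that screening is worthless at $\phi$ in each of the following cases:*
   - *$K=[0,1]$;*
   - *$\phi$ has full support, strict (SD) holds, and $D\le0$ on $[0,\min K)$;*
   - *$\phi$ has full support, strict (SP) holds, and $D\le 0$ on $(\max K,1]$.*

For the intuition, suppose that state $\theta$ induces action $a_1$, and that $L(a_2,\theta)<L(a_3,\theta)$ for some induced actions $a_3>a_2>a_1$. The sender can add $\varepsilon$ of this state to the pool at $a_3$ and subtract $\varepsilon$ of it from the pool at $a_2$. The latter pool may then have a negative weight, so it need not be a posterior. The change is nevertheless feasible in a menu: the state is recommended to types between $a_2$ and $a_3$ but not to types between $a_1$ and $a_2$. The gain is approximately $\varepsilon[L(a_3,\theta)-L(a_2,\theta)]$.

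The converse is harder. Types outside $K$ are indifferent among many reports, so non-local incentive constraints bind. The quasi-concavity condition is analogous to nestedness in multi- to one-dimensional optimal transport (Chiappori, McCann, and Pass 2017).

Theorem 1 implies that only simple signals survive the possibility of screening.

**Corollary 1.** *Let strict (SD) (respectively, strict (SP)) hold, and let $\phi$ be atomless with full support. If screening is worthless at $\phi$, then the optimal outcome is unique and deterministic, and the sets of states in which the different types reject (accept) are nested intervals.*

For instance, the randomized optimal signal in the normal version of KCW's Example 3 is strictly worse than a menu.

## 4. Optimality of Public Persuasion

### 4.1. Characterization

The following is our main result.

**Theorem 2.** *Let strict (SD) (respectively, strict (SP)) hold. The following statements are equivalent.*

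1. *Screening is worthless at every prior.*
2. *Screening is worthless at every prior with a positive continuous density.*
3. *Screening is worthless at every prior with at most four states.*
4. *For every $\theta$, the function $H(\cdot,\theta)$ is quasi-concave on $[\theta,1]$ (respectively, on $[0,\theta]$).*

To see why $H$ can replace the prior-dependent function $L$, consider the single-dipped case. At actions above $\theta$, we have $L\le H$, with equality at actions induced by disclosure. Also, a valley of $L(\cdot,\theta)$ cannot have its bottom at a pool, because a narrower pool inside it has a lower value. So $L$ and $H$ agree at the bottom of the valley, and $H$ is at least as high as $L$ on both sides. Thus $H$ has a valley too. Conversely, from a valley of $H$ we build a four-state prior at which a menu profitably uses one state twice.

With linear utilities, $H_a(t,\theta)=g'(t)(\theta-t)$, and the single-peaked version of statement 4 says that $g$ is unimodal. This is the condition for upper censorship to be optimal at every prior (Kolotilin, Mylovanov, and Zapechelnyuk 2022). In the linear case it determines only the shape of the signal. Under strict curvature, its generalization determines whether the sender should use a public signal at all.

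### 4.2. Full Disclosure and Negative Assortative Disclosure

Negative assortative disclosure pools all states in nested pairs. KCW's condition for its optimality among signals (their Corollary 3) is, after rearrangement, $D\le0$.

**Corollary 2.**

1. *Let strict (SD) or strict (SP) hold. If $D\le0$ on $[0,1]$, then screening is worthless at every prior. In particular, negative assortative disclosure is an optimal mechanism at every full-support prior.*
2. *At a full-support prior, full disclosure is an optimal mechanism if and only if $(\theta-t)H_a(t,\theta)\ge0$ for all $t$ and $\theta$. This part needs no curvature condition.*

Every outcome satisfies $\int V\,d\pi=\int H\,d\pi$. So full disclosure is an optimal signal whenever $H(\cdot,\theta)$ is maximized at $\theta$. Optimality among mechanisms also requires that $H(\cdot,\theta)$ be monotone on each side of $\theta$.

**Example 1.** Let $u=\theta-t$ and $v=1+(\theta-t)(\theta-t+c)$, with $|c|<2$. Strict (SD) holds, $D=c$, and

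$$H(\theta+d,\theta)-H(\theta,\theta)=d^3/3-cd^2/2.$$

Screening is worthless at every prior if and only if $c\le0$ or $c\ge1$. For $2/3\le c<1$, full disclosure is an optimal signal at every prior, yet a menu beats it at every full-support prior.

### 4.3. The Distribution of Types

The equivalence in Kolotilin, Mylovanov, Zapechelnyuk, and Li (2017) holds for every distribution of types. This property does not survive any strict curvature.

**Corollary 3.** *Let strict (SD) or strict (SP) hold. There is a smooth reweighting $g>0$ of types such that, when $v$ is replaced by $g(t)v(t,\theta)$, screening is valuable at some prior.*

For natural distributions of types, however, the direction of curvature matters.

**Corollary 4.** *Consider the separable subcase.*

1. *If $w$ is strictly concave and $g$ is log-concave, or if $w$ is strictly convex and $g$ is constant, then screening is worthless at every prior.*
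2. *If $w$ is strictly convex and $gw^2$ is not quasi-convex, then screening is valuable at some prior.*

## 5. The Size and Form of Screening

This section needs only weak curvature, together with the condition

$$u(s,\theta)u(t,\theta')\ge u(s,\theta')u(t,\theta)\qquad\text{for all }s\le t\text{ and }\theta\le\theta'. \tag{3}$$

Condition (3) holds in the linear receiver case. Lemma 7 shows that it also follows from (SD).

**Theorem 3.**

1. *If (SD) holds, or if (SP) and (3) hold, then $M(\phi)\le2S(\phi)$ for every prior.*
2. *In the linear receiver case, the supremum of $M/S$ over priors and sender utilities satisfying strict (SD) equals $2$. Over priors and all sender utilities, it is infinite.*

The proof covers a discretized mechanism with two public signals. One delivers the acceptances in states just below each type's threshold. The other delivers all the rest.

Call $x^t$ an *acceptance (rejection) interval* if it recommends acceptance (rejection) exactly on an interval of states, with randomization allowed only at the endpoints.

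**Theorem 4.** *Let (SD) hold (respectively, let (SP) and (3) hold). In the linear receiver case and in the state-independent sender case, there is an optimal mechanism in which every $x^t$ is a rejection (acceptance) interval.*

The interval structure of Guo and Shmaya (2019) thus extends to these cases, in which types disagree about which states are good. What can fail is the nesting of the intervals.

## 6. Conclusion

Under KCW's strict curvature conditions, a single quasi-concavity property decides whether public persuasion is optimal at every prior. When it fails, a menu gains by using the same state more than once.

Three questions remain open. Without curvature, Theorem 1 gives a general necessary condition, but we have no characterization in terms of primitives. At a fixed prior, our converse uses a side condition on $D$, which we do not claim is necessary. Finally, we do not know the form of optimal mechanisms when screening is valuable and both utilities are general.

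## Appendix: Proofs

### A.1. Preliminaries

The definitions of $M$ and $S$ extend homogeneously to finite measures. A sum or mixture of mechanisms is a mechanism for the corresponding sum or mixture of priors. Weak limits of outcomes are outcomes, so $S$ is upper semicontinuous.

**Lemma 2.** *Let $\sigma_1,\dots,\sigma_n$ be signed measures that sum to $\phi$, with every tail sum $\sum_{j\ge i}\sigma_j$ between $0$ and $\phi$. Suppose that $t\mapsto\langle u^t,\sigma_i\rangle$ is decreasing and vanishes at $c_i$, where $0\le c_1\le\dots\le c_n\le1$. Then $x^t=\sum_{i:\,c_i\ge t}\sigma_i$ is a mechanism, with payoff $\sum_i\langle V^{c_i},\sigma_i\rangle$.*

*Proof.* Every option in (1) is a sum of some of the $\sigma_i$, and $x^t$ is the best such sum for type $t$. Integrating over $t$ gives the payoff. ∎

Let the posterior $\mu$ induce $b$, and let $\nu\ge0$ have mass at most one. For small $\varepsilon$, the function $t\mapsto\langle u^t,\mu\pm\varepsilon\nu\rangle$ has negative derivative and a zero $c=b+O(\varepsilon)$. (For the minus sign, we require $b$ to be bounded away from $0$ and $1$.) The implicit function theorem gives, uniformly in $\mu$ and $\nu$,

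$$\langle V^c,\mu\pm\varepsilon\nu\rangle=\langle V^b,\mu\rangle\pm\varepsilon\Big\langle V^b-\frac{\langle v^b,\mu\rangle}{\langle u_a^b,\mu\rangle}\,u^b,\ \nu\Big\rangle+O(\varepsilon^2). \tag{4}$$

**Lemma 3.** *If a posterior $\mu$ on $\Gamma_a$ induces $a$, then $q(a)=-\langle v^a,\mu\rangle/\langle u^a_a,\mu\rangle$. The function $q$ is positive and Lipschitz on $K$.*

*Proof.* Either $\mu=\delta_a$, in which case $q(a)=q^\star(a)$, or $l_a<a<r_a$, in which case we integrate (2). This gives the formula. Such a $\mu$ exists for every $a\in K$, so $q>0$ on $K$.

The positive and negative parts of $u^a$ have the same $\mu$-integral, and $|u(a,\theta)|$ lies between two positive multiples of $|\theta-a|$. Hence $\int|\theta-a|\,d\mu$ is $O(\min\{a-l_a,r_a-a\})$. By the formula, so is $|q(a)-q^\star(a)|$.

Let $a<b$ lie in $K$. If $r_a\le l_b$, this bound gives $|q(b)-q(a)|=O(b-a)$. Suppose instead that $l_b<r_a$. The function $F=L^b-L^a$ satisfies $F(l_b)\ge0\ge F(r_a)$ and $F(l_a)\le0\le F(r_b)$, so $F_\theta$ vanishes somewhere. Since $F_\theta=(q(b)-q(a))u^b_\theta+O(b-a)$, we again get $|q(b)-q(a)|=O(b-a)$. ∎

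Call a function of the state *$t$-convex* if it is a convex function of $u^t$. For smooth $f$, this means that $f_\theta/u^t_\theta$ is increasing. We repeatedly use the fact that a strictly $t$-convex function that is nonpositive at two states is negative between them.

Under (SD), the ratio $u^t_\theta/u^s_\theta$ is increasing for $s<t$, because its logarithm is $\int_s^t u_{a\theta}/u_\theta\,da$. So $u^t$ is $s$-convex and $u^s$ is $t$-concave. Under (SP), these curvatures are reversed. Under strict (SD), we obtain two further facts.

- **(C1)** If $k>0$ and $k'\in\mathbb R$, then $v^t+ku_a^t+k'u^t$ is strictly $t$-convex. In particular, so is $H_a^t$.
- **(C2)** If $a<b$ lie in $K$, then $L^b-L^a=\int_a^bv^t\,dt+q(b)u^b-q(a)u^a$ is strictly $a$-convex.

Under strict (SP), these functions are strictly $t$-concave and strictly $b$-concave, respectively.

*Reflection.* Exchange acceptance and rejection, and replace $u$ and $v$ by $-u(1-t,1-\theta)$ and $-v(1-t,1-\theta)$. This preserves Assumptions 1 and 2 and the difference $M-S$. It replaces $L$ and $H$ by their values at $(1-a,1-\theta)$, up to a function of the state. It thus turns the concave functions just described into convex ones. It also reverses the signs of $v$ and $q$, so we use it only in arguments that rely on convexity and not on those signs.

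**Lemma 4.** *Let (SD) (respectively, (SP)) hold, and let $l\le r$. Let the signed measure $h$ be nonnegative (nonpositive) on $(l,r)$ and nonpositive (nonnegative) off $[l,r]$. Let $\bar h$ be a signed measure on $\{l,r\}$ with the same mass and the same integral of $u^t$. Then*

$$\langle v^t,h\rangle\le\langle v^t,\bar h\rangle\qquad\text{and}\qquad\langle u^s,h\rangle\ge\langle u^s,\bar h\rangle\quad\text{for all }s\le t.$$

*Proof.* Let $f$ be $v^t$ or $-u^s$. Under (SD), $f$ is $t$-convex. Subtract the affine function of $u^t$ that agrees with $f$ at $l$ and $r$, or the tangent if $l=r$. The remainder vanishes on $\{l,r\}$, is nonpositive on $(l,r)$, and is nonnegative elsewhere. Hence $\langle f,h-\bar h\rangle\le0$. Under (SP), the signs of the remainder and of $h$ are both reversed. ∎

### A.2. Proof of Theorem 1, Part 1

Suppose that $a_1<a_2<a_3$ lie in $K$ and that $L(a_2,\theta)<\min\{L(a_1,\theta),L(a_3,\theta)\}$. Some $a_0$ satisfies $(a_0,\theta)\in\operatorname{supp}\pi$, and it maximizes $L(\cdot,\theta)$. We may therefore assume that $a_0=a_1$ or $a_0=a_3$.

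Let $a_0=a_1$. By Lemma 3, there are $\Delta>0$, disjoint closed interval neighborhoods $N_i$ of $a_i$ in $K$, and a neighborhood $N$ of $\theta$ such that $L^{b_3}-L^{b_2}\ge\Delta$ on $N$ whenever $b_i\in N_i$. Draw $b_1,b_2,b_3$ independently from the distribution of actions conditioned on $N_1,N_2,N_3$. Let $\mu_i$ be the posterior at $b_i$, and let $\nu$ be the restriction of $\mu_1$ to $N$. The expected mass of $\nu$ is positive.

For small $\varepsilon$, apply Lemma 2 to the prior $\mu_1+\mu_2+\mu_3$ and the measures

$$\mu_1,\qquad\mu_2-\varepsilon\nu,\qquad\mu_3+\varepsilon\nu.$$

By (4) and Lemma 3, the payoff exceeds $\sum_i\langle V^{b_i},\mu_i\rangle$ by at least $\varepsilon\Delta\nu(N)-O(\varepsilon^2)$. Average these mechanisms over the draws, and scale by the smallest of the probabilities of the $N_i$. Adding the unchanged remainder of the signal gives a mechanism for $\phi$ that earns more than $S(\phi)$.

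If $a_0=a_3$, take $\nu$ from $\mu_3$ and use $\mu_1+\varepsilon\nu$, $\mu_2-\varepsilon\nu$, and $\mu_3$. ∎

### A.3. Structure of the Contact Set

In this subsection, $\phi$ has full support. Say that $\theta$ *touches* $a$ if $a\in K$ and $\theta\in\Gamma_a$. This relation is closed, and every state touches some action.

**Lemma 5.** *Let strict (SD) hold, and let $a,d\in K$.*

(a) *$L(a,\theta)\le H(a,\theta)$ for all $\theta\le a$.*

(b) *If $d>a$, then $L^d<L^a$ on $(l_a,r_a)$. If $d<a$, then $L^d<L^a$ on $(r_a,1]$.*

(c) *Every nonempty open subinterval of $(l_a,r_a)$ contains a state that touches some $c<a$. Any such $c$ satisfies $c\ge l_a$ and $L^c<L^a$ on $[0,l_a)$.*

(d) *If $d<a$ and $L(d,\theta)>L(a,\theta)$ for some $\theta<l_a$, then $d\le l_a$.*

*Proof.* (a) If $a\in\Gamma_a$, then $q(a)=q^\star(a)$. Otherwise $l_a<a<r_a$, and by (C1) the left side of (2) is negative at state $a$. This gives $q(a)>q^\star(a)$. Finally, $u(a,\theta)\le0$ for $\theta\le a$.

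(b) Both claims follow from (C2). If $d>a$, then $L^d-L^a$ is nonpositive at $l_a$ and $r_a$. If $d<a$, then $L^a-L^d$ is nonpositive at $l_d<r_a$ and nonnegative at $r_a$.

(c) The outcome $\pi$ assigns at most two states to the single action $a$. If $l_a<a<r_a$, this follows from (2) and (C1). Otherwise, obedience allows only state $a$. By full support, every open subinterval therefore contains a state $z$ that touches some $c\ne a$, and $c<a$ by (b). The function $L^a-L^c$ is nonpositive at $z$ and nonnegative at $l_a$, so it is positive on $[0,l_a)$. Hence $c\ge l_c\ge l_a$.

(d) The function $L^a-L^d$ is negative at $\theta$ and nonnegative at $l_a$, so it is positive above $l_a$. Hence $d\le r_d\le l_a$. ∎

Part (c) implies that $\Gamma_{\min K}=\{\min K\}$.

Under (SD), a *gap* is a component of $(\min K,1)\setminus K$. Under (SP), it is a component of $(0,\max K)\setminus K$.

**Lemma 6.** *Suppose that every $L(\cdot,\theta)$ is quasi-concave on $K$, and let $(a,b)$ be a gap.*

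*Under strict (SD), put $l=l_a$ and $r=r_a$. Then $l<a<b\le r$. States in $(l,r)$ touch only actions $\le a$, and states off $[l,r]$ touch only actions $\ge b$. Each $z\in\{l,r\}$ either satisfies $L(b,z)=p(z)$, or lies in $\{0,1\}$ and touches only actions $\le a$.*

*Under strict (SP), put $l=l_b$ and $r=r_b$. Then $l\le a<b<r$. States in $(l,r)$ touch only actions $\ge b$, and states off $[l,r]$ touch only actions $\le a$. Each $z\in\{l,r\}$ either satisfies $L(a,z)=p(z)$, or lies in $\{0,1\}$ and touches only actions $\ge b$.*

*Proof.* By reflection, it suffices to treat (SD). Quasi-concavity implies that the actions touched by any state form an interval of $K$.

By Lemma 5(b), states in $(l,r)$ touch only actions $\le a$, and states above $r$ touch only actions $\ge b$. If $r<1$, closedness implies that $r$ touches an action $\ge b$, and hence touches $b$. If in addition $r<b$, then $(r,b)\subset(l_b,r_b)$. By Lemma 5(c), some state above $r$ then touches an action below $b$, a contradiction. So $r\ge b$.

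It follows that $l<r$. Let $c\in[l,a)$ be given by Lemma 5(c). Suppose that some $\theta<l$ touches an action $d\le a$. Since $\theta\notin\Gamma_a$, we have $d<a$ and $L(d,\theta)>L(a,\theta)>L(c,\theta)$. Lemma 5(d) gives $d\le l\le c$, contradicting quasi-concavity. So states below $l$ touch only actions $\ge b$. If $l>0$, closedness again implies that $l$ touches $b$.

Finally, a state in $\{l,r\}$ that does not touch $b$ touches no higher action, because it touches $a$. ∎

### A.4. Proof of Theorem 1, Part 2

Let $x$ be any mechanism, and let $y$ be the mechanism defined by $\pi$. Put $h^t=x^t-y^t$ and $Z(t)=\langle u^t,h^t\rangle$. By (1), the receiver's utility $W$ is Lipschitz, with $W'(t)=\langle u_a^t,x^t\rangle$ almost everywhere, $W(0)=\langle u^0,\phi\rangle$, and $W(1)=0$. The same holds for $y$. Hence $Z$ is Lipschitz, $Z'(t)=\langle u_a^t,h^t\rangle$ almost everywhere, and $Z(0)=Z(1)=0$.

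Up to endpoints, the complement of $K$ consists of the gaps and one *end interval*, which is $[0,\min K)$ under (SD) and $(\max K,1]$ under (SP). Let $\tilde q$ equal $q$ on $K$, equal $q^\star$ on the end interval, and interpolate $q$ linearly across each gap. It is Lipschitz, by Lemma 3 and the remark after Lemma 5 (or its reflection). We show that

$$\int_E\langle v^t,h^t\rangle\,dt\le-\int_E(\tilde qZ)'(t)\,dt \tag{5}$$

when $E$ is $K$, the end interval, or a gap. Summing then gives $\int_0^1\langle v^t,h^t\rangle\,dt\le0$, as required. If $K=[0,1]$, only Step 1 is needed.

**Step 1: the set $K$.** Almost every $t\in K$ is a two-sided accumulation point of $K$ at which $\tilde q$ is differentiable. At such a point,

$$\ell^t=v^t+q(t)u_a^t+\tilde q'(t)u^t$$

is the derivative of $L$ along $K$. By quasi-concavity, $\pi$ assigns states with $\ell^t>0$ only to actions above $t$, and states with $\ell^t<0$ only to actions below $t$. So $y^t=\phi$ on $\{\ell^t>0\}$ and $y^t=0$ on $\{\ell^t<0\}$. Therefore

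$$\langle v^t,h^t\rangle+(\tilde qZ)'(t)=\langle\ell^t,h^t\rangle\le0.$$

**Step 2: the end interval.** Put $\lambda=D(t)/u_\theta(t,t)\le0$. Under (SD), we have $y^t=\phi$, so $h^t\le0$, and (C1) gives $H^t_a\ge\lambda u^t$. Under (SP), we have $y^t=0$, so $h^t\ge0$, and $H_a^t\le\lambda u^t$. In both cases, $Z(t)\ge0$ by (1). Thus, almost everywhere,

$$\langle v^t,h^t\rangle+(q^\star Z)'(t)=\langle H^t_a,h^t\rangle\le\lambda Z(t)\le0.$$

**Step 3: reducing a gap to two states.** Let $(a,b)$ be a gap, with $l$ and $r$ as in Lemma 6. On $(a,b]$, the measure $y^t$ is constant, and $h^t$ has the sign pattern required by Lemma 4. Define the bounded functions

$$\xi_t=\frac{\langle u(t,r)-u^t,h^t\rangle}{u(t,r)-u(t,l)},\qquad\eta_t=\frac{\langle u^t-u(t,l),h^t\rangle}{u(t,r)-u(t,l)}.$$

Then $\bar h^t=\xi_t\delta_l+\eta_t\delta_r$ has the same mass and the same integral of $u^t$ as $h^t$. On $(a,b]$, put

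$$\gamma(t)=\frac{u(t,r)}{-u(t,l)},\qquad\zeta(t)=\frac{Z(t)}{-u(t,l)}=\gamma(t)\eta_t-\xi_t.$$

The function $\gamma$ is nonnegative and decreasing. For $a<s\le t\le b$, (1) and Lemma 4 give $Z(s)\ge\langle u^s,h^t\rangle\ge\langle u^s,\bar h^t\rangle$. That is,

$$\zeta(s)-\zeta(t)\ge(\gamma(s)-\gamma(t))\,\eta_t. \tag{6}$$

Define

$$\hat\eta(t)=\sup_{t'\in[t,b]}\eta_{t'},\qquad\hat\zeta(t)=\zeta(b)+\int_t^b\hat\eta\,|\gamma'|.$$

We claim that $\hat\zeta\le\zeta$. Fix $s_0\in(a,b)$ and $\delta>0$, and write $t^+=\min\{t+\delta,b\}$. Given $s_j<b$, choose $s_{j+1}\in[s_j^+,b]$ with $\eta_{s_{j+1}}\ge\hat\eta(s_j^+)-\delta$. This sequence reaches $b$ in finitely many steps. Summing (6) along it gives

$$\zeta(s_0)-\zeta(b)\ge\int_{s_0}^b(\hat\eta(t^+)-\delta)\,|\gamma'(t)|\,dt.$$

Letting $\delta\to0$ proves the claim. Lemma 4 and $v>0$ now give

$$\langle v^t,h^t\rangle\le v(t,l)\xi_t+v(t,r)\eta_t\le\big[v(t,r)+\gamma(t)v(t,l)\big]\hat\eta(t)-v(t,l)\hat\zeta(t)=:J(t).$$

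Next, define

$$k(t)=\frac{p(l)-V(t,l)}{u(t,l)},\qquad e(t)=p(r)-V(t,r)-k(t)u(t,r),$$

$$\Phi(t)=e(t)\hat\eta(t)+[V(t,l)-p(l)]\,\hat\zeta(t).$$

We have $e(t)=[p(r)-L(t,r)]+\gamma(t)[p(l)-L(t,l)]\ge0$. Differentiation gives $d\Phi=e\,d\hat\eta-J\,dt$. Since $\hat\eta$ is decreasing,

$$\int_s^b\langle v^t,h^t\rangle\,dt\le\Phi(s)-\Phi(b)\qquad\text{for all }s\in(a,b). \tag{7}$$

**Step 4: the endpoints of the gap.** At the right endpoint,

$$\Phi(b)=q(b)Z(b)+[p(l)-L(b,l)]\,\xi_b+[p(r)-L(b,r)]\,\eta_b.$$

Under (SP), both brackets vanish. Under (SD), suppose that the first bracket is positive. By Lemma 6, $l=0$, and $h^b$ is nonnegative on $[0,r)$ and nonpositive above $r$. So $\xi_b\ge0$. Similarly, if the second bracket is positive, then $r=1$ and $\eta_b\ge0$. In all cases,

$$\Phi(b)\ge q(b)Z(b). \tag{8}$$

For the left endpoint, note that $\hat\zeta\le\zeta$ implies

$$\Phi(s)\le e(s)\hat\eta(s)+k(s)Z(s)\qquad\text{whenever }k(s)\ge0.$$

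Suppose first that $L(a,l)=p(l)$. Either $l=a$, or $l<a\in K$ and $q(a)>0$. So $V(s,l)-p(l)\ge-q(a)u(a,l)\ge0$, and $k\ge0$ on the gap. As $s\downarrow a$, we have $k(s)\to q(a)$. (If $l=a$, use l'Hôpital's rule and $q(a)=q^\star(a)$.) Hence $e(s)\to p(r)-L(a,r)$. If this limit is positive, Lemma 6 shows that (SP) holds, $r=1$, and $h^t$ is nonpositive on $(l,1]$ and nonnegative below $l$. Then $\hat\eta\le0$. In either case, $\limsup_{s\downarrow a}\Phi(s)\le q(a)Z(a)$. Together with (7) and (8), this gives (5).

Suppose instead that $L(a,l)<p(l)$. By Lemma 6, (SP) holds, $l=0$, and all states in $[0,r)$ touch only actions $\ge b$. Thus $a\notin K$, since otherwise the state $l_a\le a$ would touch $a$. So $a=0$ and $y^t=\phi$ on the gap, which gives $h^t\le0$ and $\hat\eta\le0$. The function $V(t,0)-p(0)$ is negative at $t=0$ and positive at $t=b$, so $k(s)=0$ for some $s\in(0,b)$. At this point, $\Phi(s)\le0$. Also, $\int_0^s\langle v^t,h^t\rangle\,dt\le0$ and $Z(0)=0$. Again (7) and (8) give (5). ∎

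### A.5. Proof of Theorem 2

Statement 1 implies statements 2 and 3. We give the remaining arguments for (SD). Under (SP), reflection gives the same verification of the hypotheses of Theorem 1 and the same counterexample.

**Statement 4 implies statement 1.** First let $\phi$ have full support. Suppose that $a_1<a_2<a_3$ lie in $K$ and that $L(a_2,\theta)<\min\{L(a_1,\theta),L(a_3,\theta)\}$. By Lemma 3, we may take $a_2$ to minimize $L(\cdot,\theta)$ on $K\cap[a_1,a_3]$.

Lemma 5(b) gives $\theta<l_{a_2}$, and Lemma 5(d) gives $a_1\le l_{a_2}$. If $l_{a_2}<r_{a_2}$, then Lemma 5(c) contradicts the choice of $a_2$. Hence $\Gamma_{a_2}=\{a_2\}$ and $L^{a_2}=H^{a_2}$.

Let $z=\min\{\theta,l_{a_1}\}\le a_1$. The function $L^{a_3}-L^{a_2}$ is nonpositive at $a_2$ and positive at $\theta<a_2$. By (C2), it is positive at $z$. Also, $L(a_1,z)>L(a_2,z)$. This holds by assumption if $z=\theta$, and otherwise because $L(a_1,z)=p(z)\ge L(a_3,z)$. Lemma 5(a) now gives

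$$H(a_i,z)\ge L(a_i,z)>L(a_2,z)=H(a_2,z)\qquad\text{for }i=1,3,$$

contradicting statement 4. So every $L(\cdot,\theta)$ is quasi-concave on $K$.

Let $\underline a=\min K$, so that $\Gamma_{\underline a}=\{\underline a\}$. Each $\theta<\underline a$ touches some $a>\underline a$, and

$$H(a,\theta)\ge L(a,\theta)>L(\underline a,\theta)=H(\underline a,\theta).$$

By quasi-concavity, $H(\cdot,\theta)$ is increasing on $[\theta,\underline a]$. Thus $H_a(t,\theta)\ge0=H_a(t,t)$ for $\theta<t<\underline a$. Hence $D\le0$ on $[0,\underline a)$, and Theorem 1 gives $M(\phi)=S(\phi)$.

For general $\phi$, let $\phi_\varepsilon$ mix $\phi$ with weight $\varepsilon$ on the uniform distribution. Then $(1-\varepsilon)M(\phi)\le M(\phi_\varepsilon)=S(\phi_\varepsilon)$. Upper semicontinuity of $S$ gives $M(\phi)\le S(\phi)$.

**If statement 4 fails, so do statements 2 and 3.** There are $z<s_1<s'$ with $H_a(s_1,z)<0<H_a(s',z)$. Let $s=\inf\{t>s_1:H_a(t,z)>0\}$, so that $H(s,z)<H(s_1,z)$. Fix $c\in(z,s_1)$. For $t\in[s_1,s]$, the function $H_a^t$ is nonpositive at $z$ and zero at $t$, so it is negative at $c$ by (C1).

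By continuity and the definition of $s$, we can choose $s<s_2<s_3$ such that

$$\Delta:=H(s_3,z)-H(s_2,z)>0,$$

while $H_a(t,c)<0$ and $H(t,z)\le H(s_1,z)$ for all $t\in[s_1,s_3]$. By (C1), $H_a(t,\theta)$ has the sign of $\theta-t$ for $t,\theta\in[s_1,s_3]$. Hence $H(t,s_i)\le V(s_i,s_i)$ for all $t\in[s_1,s_3]$.

For a positive measure $\mu=m\delta_z+\sum_im_i\delta_{s_i}$ that induces action $a$, put

$$R(\mu)=\langle V^a,\mu\rangle-\sum_im_iV(s_i,s_i).$$

If $a\ge s_1$, then $R(\mu)\le mH(s_1,z)$, because $\langle V^a,\mu\rangle=\langle H^a,\mu\rangle$.

Let $\bar p$ be the supremum of $R(\mu)$ over measures with $m=1$ and $a<s_1$. It is finite, because $|V(a,s_i)-V(s_i,s_i)|=O(u(a,s_i))$ and $\sum_im_iu(a,s_i)=-u(a,z)$. Taking $\mu=\delta_z+N\delta_{s_1}$ with $N\to\infty$ and using (4) shows that $\bar p\ge H(s_1,z)$. Thus $R(\mu)\le m\bar p$ for every $\mu$. For the unnormalized prior $\phi=\varepsilon\delta_z+\sum_i\delta_{s_i}$, it follows that

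$$S(\phi)\le\sum_iV(s_i,s_i)+\varepsilon\bar p.$$

Now choose $\mu$ with $m=1$, $a<s_1$, and $R(\mu)>\bar p-\Delta/2$. For small $\varepsilon$, apply Lemma 2 to

$$\varepsilon\mu,\qquad(1-\varepsilon m_1)\delta_{s_1},\qquad(1-\varepsilon m_2)\delta_{s_2}-\varepsilon\delta_z,\qquad(1-\varepsilon m_3)\delta_{s_3}+\varepsilon\delta_z.$$

By (4), the payoff is $\sum_iV(s_i,s_i)+\varepsilon(R(\mu)+\Delta)+O(\varepsilon^2)$, which exceeds $S(\phi)$. So statement 3 fails.

Fix such an $\varepsilon$, and let measures $\phi_n$ with positive continuous densities converge weakly to $\phi$. Write the four tail sums above as $f_j\phi$, where the $f_j:[0,1]\to[0,1]$ are continuous and the first equals $1$. Use $f_j\phi_n$ as tail sums for $\phi_n$.

For large $n$, each of the four resulting signed measures gives a receiver utility with negative derivative in $t$. The first and last measures are positive, so their zeros lie in $[0,1]$. The other two zeros are near interior points. All four zeros converge to the original ones, so they remain strictly ordered. Lemma 2 therefore applies, and the payoffs converge. Since $S$ is upper semicontinuous, statement 2 fails. ∎

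### A.6. Proofs of the Corollaries

*Corollary 1.* By Theorem 1, every $L(\cdot,\theta)$ is quasi-concave on $K$. For almost every $t\in K$, Step 1 of Section A.4 shows that $y^t$ is determined by the sign of the strictly $t$-convex ($t$-concave) function $\ell^t$. So $y^t$ is a rejection (acceptance) interval. The same holds in gaps by Lemma 6, and trivially on the end interval. Since $y^t$ is decreasing in $t$ and $\phi$ is atomless, the intervals are nested and the outcome is deterministic. The average of two optimal outcomes is optimal, and hence deterministic, so the two coincide. ∎

*Corollary 2.* If $D\le0$, then (C1) gives $H_a(t,\theta)>0$ for $t>\theta$ under (SD), and $H_a(t,\theta)<0$ for $t<\theta$ under (SP). Part 1 follows from Theorem 2 and KCW's Corollary 3.

In part 2, either side of the equivalence implies that full disclosure is an optimal signal. For this outcome, $K=[0,1]$, $L=H$, and $H(\cdot,\theta)$ is maximized at $\theta$. Apply Theorem 1. ∎

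*Corollary 3.* Let $0<s<t<1$. Under (SD), suppose that $D(s)>0>D(t)$. For $\theta$ slightly below $s$, we have $H_a(s,\theta)<0$, while $H_a(t,\theta)>0$ by (C1). So statement 4 of Theorem 2 fails. Under (SP), it fails in the same way if $D(s)<0<D(t)$, taking $\theta$ slightly above $t$.

Replacing $v$ by $gv$ preserves the curvature conditions and replaces $D(t)$ by $g(t)D(t)+g'(t)q^\star(t)u_\theta(t,t)$. A suitable $g$ gives this function any desired signs at two points. ∎

*Corollary 4.* In the separable subcase,

$$\frac{H_a(t,\theta)}{g(t)w(t)(\theta-t)}=\frac{\rho-1}{\theta-t}+\frac{w'(t)}{w(t)}+\frac{g'(t)}{g(t)},\qquad\rho=\frac{w(\theta)}{w(t)}.$$

If $w$ is concave, then $w'(t)(\theta-t)\ge w(t)(\rho-1)$. So the derivative of the first term in $t$ is at most $-(\rho-1)^2/(\theta-t)^2$. If $g$ is also log-concave, the right side is therefore decreasing on $[0,\theta)$. If instead $w$ is convex and $g$ is constant, then $H_a(t,\theta)/(\theta-t)$ is a positive multiple of $\frac{w(\theta)-w(t)}{\theta-t}+w'(t)$, which is increasing in $t$. In both cases, $H_a(\cdot,\theta)$ can change sign only from positive to negative on the relevant interval. This proves part 1.

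Part 2 follows from $D=(gw^2)'/w$ and the proof of Corollary 3. ∎

### A.7. Proof of Theorem 3

**Lemma 7.** *(SD) implies (3). Moreover, suppose that (3) holds, $s<t$, and $\langle u^t,h\rangle\ge0$. Then $\langle u^s,h\rangle\ge0$ in each of the following cases:*

(a) *$h$ is nonnegative below and nonpositive above some state $c>t$;*

(b) *$h$ is nonpositive below and nonnegative above some state $c\le s$;*

(c) *$h$ has at most one sign change and nonnegative total mass.*

*Proof.* Under (SD), $u^s=\psi(u^t)$, where $\psi$ is concave and $\psi(y)\ge y$. Condition (3) says that the line through any two points on the graph of $\psi$ is nonnegative at $0$. If $0$ lies between the two points, this follows from $\psi(y)\ge y$. Otherwise, it follows from concavity and $\psi(0)\ge0$.

By (3), the function $u(t,c)u^s-u(s,c)u^t$ is nonnegative below $c$ and nonpositive above $c$. Integrating it against $h$ gives (a) and (b).

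For (c), the case $h\ge0$ follows from $u^s\ge u^t$. Two cases remain. If $h$ changes from negative to positive at $c>s$, then

$$\langle u^s,h\rangle=\langle u^s-u(s,c),h\rangle+u(s,c)\langle1,h\rangle\ge0.$$

If $h$ changes from positive to negative at $c\le t$, then both terms in the same decomposition of $\langle u^t,h\rangle$ are nonpositive. Both must vanish, so $h$ is a nonnegative multiple of $\delta_c$. ∎

**Part 1: discretization.** Write the state as an increasing function of a uniform variable on $[0,1]$. We identify a subset of $[0,1]$ with the measure on states that it induces, and we ignore null sets.

Fix a mechanism $x$. By sliding an interval of fixed length, we can find a rejection interval under (SD), or an acceptance interval under (SP), with the same mass and the same integral of $u^t$ as $x^t$. Call it the *rearrangement* of $x^t$.

In each cell $((i-1)/n,i/n)$, choose a point $t_i$ that is not an atom of $\phi$ and at which $\langle v^t,x^t\rangle$ is at least its average over the cell. Let $X_i$ be the acceptance set of the rearrangement of $x^{t_i}$. Lemma 4 with $\bar h=0$, together with (1), gives

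$$\langle v^{t_i},X_i\rangle\ge\langle v^{t_i},x^{t_i}\rangle,\qquad\langle u^s,X_i\rangle\le W(s)\quad\text{for }s\le t_i, \tag{9}$$

and the last inequality is an equality at $s=t_i$.

Call sets $Y_1\supset\dots\supset Y_{n+1}=\emptyset$ a *chain* if $\langle u^{t_i},Y_i\rangle\ge\langle u^{t_i},Y_{i+1}\rangle$ for all $i$. Under the signal that reveals which of these sets contain the uniform variable, every type $t\le t_i$ accepts on $Y_i$. Applying this to the types in cell $i-1$ gives

$$S(\phi)\ge\frac1n\sum_i\langle v^{t_i},Y_i\rangle-O(1/n).$$

It therefore suffices to find two chains with $X_i\subset Y_i\cup Y_i'$ for all $i$.

Let $B_i$ and $G_i$ be the sets where the state is below and above $t_i$. Write $X_i=C_i\cup I_i$ as follows. Under (SP), or if $X_i=[0,1]$, let $I_i=X_i$ and $C_i=\emptyset$. Otherwise, let $C_i$ and $I_i$ be the parts below and above the rejected interval. By (1), the rejected interval meets $B_i$, so $C_i\subset B_i$. In all cases, $\langle u^{t_i},I_i\rangle\ge W(t_i)\ge0$. So if the interval $I_i$ meets $B_i$, it also meets $G_i$.

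We build each chain backward from $Y_{n+1}=\emptyset$, maintaining the bound

$$\langle u^s,Y_i\rangle\le W(s)\qquad\text{for all }s\le t_i. \tag{10}$$

**Part 1: the first chain.** This chain covers $I_i\cap B_i$. We also maintain that $Y_{i+1}\cap B_i$ is a top segment of $B_i$. If this segment contains $I_i\cap B_i$, put $Y_i=Y_{i+1}$. Otherwise, the segment is contained in $I_i$, and

$$\langle u^{t_i},Y_{i+1}\cup I_i\rangle\ge\langle u^{t_i},I_i\rangle\ge W(t_i)\ge\langle u^{t_i},Y_{i+1}\rangle.$$

Adding only $I_i\cap B_i$ to $Y_{i+1}$ would lower the integral of $u^{t_i}$. So adding some initial segment of $I_i$ that contains $I_i\cap B_i$ leaves it unchanged. Let $Y_i$ be the resulting set.

The difference $h=X_i-Y_i$ satisfies $\langle u^{t_i},h\rangle\ge0$. It is nonnegative up to the top state of $I_i$, which exceeds $t_i$, and nonpositive above that state. Lemma 7(a) and (9) give (10).

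**Part 1: the second chain.** Under (SP), take $Y_i'=G_i$.

Under (SD), we maintain that $Y'_{i+1}$ is the union of a bottom segment of $[0,1]$ and a top segment of $G_{i+1}$. Let

$$Y=Y'_{i+1}\cup C_i\cup(I_i\cap G_i).$$

Then $\langle u^{t_i},Y\rangle\ge\langle u^{t_i},Y'_{i+1}\rangle$. This is clear if $C_i\subset Y'_{i+1}$. Otherwise, $Y\cap B_i\subset X_i$ and $Y\supset X_i\cap G_i$, so $\langle u^{t_i},Y\rangle\ge W(t_i)$, and (10) applies.

Extend the bottom segment of $Y$ within $B_i$ until the two integrals are equal. If the segment covers $B_i$ first, or did so already, finish the chain by putting $Y_j'=[0,1]$ for all $j\le i$. Otherwise, let $Y'_i$ be the resulting set.

It remains to check (10). If nothing in $G_i$ was added, then $Y'_i=Y'_{i+1}$. Otherwise, $Y_i'\cap G_i=X_i\cap G_i$. Then $X_i-Y'_i$ is nonpositive below the top state $c$ of the bottom segment and nonnegative above it. (Take $c=0$ if the segment is empty.) At $s=t_i$, (10) holds by construction. For $c\le s<t_i$, it follows from Lemma 7(b) and (9). For $s<c$, the set $Y_i'$ contains all states below $s$, so $\langle u^s,Y'_i\rangle\le\langle u^s,\phi\rangle\le W(s)$.

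The two chains cover every $X_i$. Letting $n\to\infty$ gives $M(\phi)\le2S(\phi)$.

**Part 2.** Let $u=\theta-t$. Take $n\ge2$, states $1/2>z_1>\dots>z_n=0$, and types $t_i=1/2+i\delta$ for $0\le i\le n$, where $\delta>0$ is small. Define $m_1>\dots>m_n$ by

$$m_n(t_n-z_n)=1-t_n,\qquad m_i(t_i-z_i)=m_{i+1}(t_i-z_{i+1}).$$

As $\delta\to0$, we have $m_i\to1/(1-2z_i)$. Let $\phi=\delta_1+\sum_im_i\delta_{z_i}$. Apply Lemma 2 with tail sums $\phi$ and $\delta_1+m_i\delta_{z_i}$, for $i=1,\dots,n$. This gives a mechanism in which types in $(t_{i-1},t_i)$ accept in states $1$ and $z_i$.

Let $v=\sum_ig_i(t)w_i(\theta)/m_i$, where $g_i$ is a smooth density supported in $(t_{i-1},t_i)$, and $w_i\ge0$ is smooth with $w_i(z_i)=1$. Then $M(\phi)\ge n$.

Under any signal, let $\alpha_i$ be the probability that type $1/2$ accepts in state $z_i$. Higher types accept less often. Type $1/2$ obtains nonnegative utility, so $\sum_i\alpha_im_i(1-2z_i)\le1$. Hence $\sum_i\alpha_i\le1+O(\delta)$.

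If each $w_i$ vanishes at all other states in the support, then $S(\phi)\le1+O(\delta)$. Since $n$ is arbitrary, the ratio is unbounded.

For the convex case, take $n=2$, $w_1=1$, and $w_2$ convex and zero on $[1/4,1]$, with $z_1>1/4$. Then

$$S(\phi)\le1+O(\delta)+(1+m_2)/m_1.$$

This bound tends to $1$ as $\delta\to0$ and then $z_1\to1/2$.

In both examples, adding a small multiple of $1+\theta^2$ to $v$ changes $M$ and $S$ arbitrarily little and ensures Assumption 3. In the second example, it also ensures strict (SD). ∎

### A.8. Proof of Theorem 4

We first show that $M(\phi)$ is approached by interval mechanisms in which the acceptance mass is decreasing in the type.

In the linear receiver case, replace every $x^t$ by its rearrangement. This preserves mass and mean, so it preserves (1). It weakly raises the sender's payoff by Lemma 4. The mass is decreasing by (1).

In the state-independent sender case, take $t_i$ and $X_i$ as in Section A.7. Form a menu consisting of $\emptyset$, $[0,1]$, and each $X_j$ whose mass is at least that of every $X_k$ with $k>j$. Let each type choose a favorite item, breaking ties toward greater mass. This defines an interval mechanism.

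The difference of two items has at most one sign change. By Lemma 7(c), if a type weakly prefers an item to a lighter one, so do all lower types. The chosen mass is therefore decreasing.

Given $i$, let $X_j$ be the heaviest of $X_i,\dots,X_n$. It is on the menu, and every lighter item is either empty or has a larger index. By (1) and (9), type $t_j$ weakly prefers $X_j$ to all these items. Hence every type $t\le t_i$ receives at least the mass of $X_i$. The sender loses at most $O(1/n)$.

Now take a maximizing sequence of such mechanisms. By the Helly and Arzelà–Ascoli theorems, the masses and the utilities $W$ converge pointwise along a subsequence. The interval tests form a compact set of measures, and each is determined by its mass and its integral of $u^t$. So $x^t$ converges weakly for every $t$. The limit satisfies (1) and attains $M(\phi)$ by dominated convergence. ∎
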